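\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mT}{\operatorname{\mathsf{T}}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ka}{\kappa}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ct}{\operatorname{ct}}

\title[Transitive powers]{Transitive powers of Young--Jucys--Murphy elements: deformation, rigidity and divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

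\begin{document}

\begin{abstract}
Goulden and Jackson proved that the transitive powers of $X_n=(1\,n)+\cdots+(n-1\;n)$ are central, and found a product formula for their class coefficients. We strengthen this theorem in three ways. First, we lift both the centrality and the product formula to the Iwahori--Hecke algebra, for all integer exponents. Second, we prove a converse. A real linear combination of transpositions with connected support has central transitive powers only if it is a multiple of the edge sum of a star, a complete graph or the $4$-cycle. For unweighted graphs, one central power with exponent at least $n^5$ already forces this. Third, we show that the Goulden--Jackson series divides the corresponding class-averaged series of every cograph, in all genera. The case of the identity in genus $0$ is a conjecture of Li and Liu.
\end{abstract}

\maketitle

\section{Introduction and background}

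This section states three extensions of a theorem of Goulden and Jackson, and places them among the earlier results on star factorizations.

\subsection{Transitive powers and the main theorems}

Let $\fS_n$ be the symmetric group on $[n]=\{1,\ldots,n\}$, with products taken from right to left. For a partition $\al=(\al_1,\ldots,\al_m)$ of $n$, let $\cC_\al$ be the corresponding conjugacy class and $\sK_\al$ its sum. The letter $m$ always denotes the number of parts of $\al$. We write $[\si]y$ for the coefficient of $\si$ in $y$.

Let $A=\sum_{i<j}w_{ij}\,(i\,j)$ be a linear combination of transpositions, and put $w_{(i\,j)}=w_{ji}=w_{ij}$. The \emph{transitive power} of $A$ with exponent $r$ is
$$\mT A^r:=\sum w_{\tau_1}\cdots w_{\tau_r}\;\tau_1\cdots\tau_r,$$
summed over the sequences of $r$ transpositions that generate a transitive subgroup. We put $\mT e^{xA}:=\sum_r\mT A^r\,x^r/r!$. The \emph{support} of $A$ is the graph on $[n]$ whose edges are the pairs with $w_{ij}\ne0$. If it is disconnected, all transitive powers vanish. For a simple graph $G$ on $[n]$, let $A_G$ be the sum of its edges, regarded as transpositions. The star with centre $n$ gives the Young--Jucys--Murphy element $X_n=\sum_{i<n}(i\,n)$.

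\begin{thm}[\cite{GJ2}]\label{GJ}
Let $n\ge2$ and $\varsigma(x):=e^{x/2}-e^{-x/2}$. Then
$$\mT e^{xX_n}=\sum_{\al\vdash n}F_\al(x)\,\sK_\al,\qquad\text{where}\qquad
F_\al(x):=\frac{\varsigma(x)^{n-2}}{n!}\prod_{j=1}^m\varsigma(\al_jx).$$
In particular, every transitive power of $X_n$ is central.
\end{thm}

Our first result adds a parameter to Theorem~\ref{GJ}. Let $v$ be an indeterminate, $q:=v^2$ and $z:=v-v^{-1}$. Put $[k]_q:=1+q+\cdots+q^{k-1}$ and $[n]_q!:=[1]_q\cdots[n]_q$. The \emph{Iwahori--Hecke algebra} $\cH_n$ is generated over $\ZZ[v^{\pm1}]$ by $g_1,\ldots,g_{n-1}$, subject to the braid relations and $g_i^2=1+zg_i$. It has the standard basis $\{g_\si:\si\in\fS_n\}$, and it becomes $\ZZ\fS_n$ at $v=1$. We extend scalars when convenient. The Jucys--Murphy elements of $\cH_n$ are
$$J_k:=\sum_{i<k}g_{(i\,k)},\qquad L_k:=g_{k-1}\cdots g_1g_1\cdots g_{k-1}=1+zJ_k.$$
The centre of $\cH_n$ has the \emph{Geck--Rouquier basis} $\{\Gamma_\al\}$, which specializes to $\{\sK_\al\}$ at $v=1$. If $\si$ has minimal Coxeter length in $\cC_\beta$, then the coefficient of $g_\si$ in $\Gamma_\al$ is $1$ for $\beta=\al$ and $0$ otherwise \cite{GR,Fr}.

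For $\ga\subseteq[n-1]$, let $u_\ga$ be the permutation whose one-line form lists $[n]\setminus\ga$ in increasing order and then $\ga$ in decreasing order. Conjugating $X_{n-|\ga|}$ by $u_\ga$ gives the sum of the $(i\,n)$ with $i\notin\ga$. So inclusion--exclusion gives
$$\mT X_n^r=\sum_{\ga\subseteq[n-1]}(-1)^{|\ga|}\,u_\ga X_{n-|\ga|}^r u_\ga^{-1}.$$
Accordingly, for a function $f$ that can be evaluated at each $L_k$, we define
\begin{equation}\label{defTq}
\mT_q f(L_n):=\sum_{\ga\subseteq[n-1]}(-1)^{|\ga|}\,g_{u_\ga}\,f(L_{n-|\ga|})\,g_{u_\ga^{-1}}.
\end{equation}
Like $\mT$, this acts on the expression and not on its value. The choice $f(L)=((L-1)/z)^r$ defines $\mT_qJ_n^r$, which specializes to $\mT X_n^r$ at $v=1$. Below, $h_k$ is the complete symmetric function, with $h_k=0$ for $k<0$.

\begin{thm}[Deformation]\label{def}
Let $n\ge2$. Then $\mT_qf(L_n)$ is central for every Laurent polynomial $f$. More precisely,
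\begin{equation}\label{symform}
\mT_qL_n^r=
\begin{cases}
L_1\cdots L_n\,h_{r-n}(L_1,\ldots,L_n)\prod_{i=2}^n(L_i-1),& r\ge1,\\[3pt]
h_{-r}(L_1^{-1},\ldots,L_n^{-1})\prod_{i=2}^n(1-L_i),& r\le0.
\end{cases}
\end{equation}
Moreover, for every integer $r$ we have $\mT_qL_n^r=\sum_{\al\vdash n}a_r(\al)\,\Gamma_\al$, where (with $0^0=1$)
\begin{equation}\label{coeff}
a_r(\al)=\frac{v^{m-n}(q^r-1)^{m-1}}{[n]_q!}\prod_{i=1}^{n-1}(1-q^{i-r})\prod_{j=1}^m[\al_j]_{q^{r+1}}.
\end{equation}
\end{thm}

For example,
$$\mT_qL_3^r=L_3^r-g_2L_2^rg_2-g_1g_2L_2^rg_2g_1+(g_1g_2g_1)^2.$$
This equals $z^2\Gamma_{(3)}$ for $r=0$ and vanishes for $r=1,2$.

Our second result determines exactly when the centrality in Theorem~\ref{GJ} occurs in the real group algebra. The weights may have either sign.

\begin{thm}[Rigidity]\label{rig}
Let $n\ge3$, and let $A$ be a real linear combination of transpositions with connected support. The following are equivalent.
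\begin{enumerate}
\item[(a)] $\mT A^r$ is central for every $r\ge0$.
\item[(b)] $\mT A^r$ is central for infinitely many even $r$ and infinitely many odd $r$.
\item[(c)] $A$ is a multiple of $A_G$, where $G$ is a star, the complete graph, or (for $n=4$) a $4$-cycle.
\end{enumerate}
If all weights are $0$ or $1$, these conditions are also equivalent to:
\begin{enumerate}
\item[(d)] $\mT A^r$ is central for at least one $r\ge n^5$.
\end{enumerate}
\end{thm}

For all other connected graphs centrality fails, so we consider the class averages
$$F_{G,\al}(x):=\frac1{|\cC_\al|}\sum_{\si\in\cC_\al}[\si]\,\mT e^{xA_G}.$$
Our third result shows that the product in Theorem~\ref{GJ} persists as a factor of these averages for every \emph{cograph}, that is, every graph with no induced path on four vertices.

\begin{thm}[Divisibility]\label{div}
Let $G$ be a cograph on $[n]$, $n\ge2$, and let $\al\vdash n$. There is a Laurent polynomial $R_{G,\al}$ with integer coefficients such that
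$$F_{G,\al}(x)=R_{G,\al}(e^x)\,F_\al(x).$$
\end{thm}

\subsection{Background}

\subsubsection{Star factorizations}
A transitive factorization of $\si\in\cC_\al$ into transpositions has $n+m-2+2g$ factors for some integer $g\ge0$, its genus \cite{GJ1}. Those of genus $0$ are called \emph{minimal}. Extending work of Pak \cite{P}, Irving and Rattan \cite{IR} showed that $\si$ has $(n+m-2)!\,\al_1\cdots\al_m/n!$ minimal transitive factorizations into the edges of a star. Theorem~\ref{GJ} covers all genera. F\'eray \cite{Fe} explained its centrality by means of partial permutations, and derived the formula from work of Lascoux and Thibon \cite{LT}.

Campion Loth and Rattan \cite{CR} gave a bijective proof of the centrality. They also proved that
\begin{equation}\label{CR}
\mT X_n^r=X_2\cdots X_n\,h_{r-n+1}(X_1,\ldots,X_n),
\end{equation}
and that the transitive part of every symmetric polynomial in $X_1,\ldots,X_n$ is central. Equation \eqref{symform} is the Hecke algebra counterpart of \eqref{CR}. All of these earlier results give sufficient conditions for centrality in the group algebra, and we know of no earlier converse.

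\subsubsection{Hecke algebras}
Bastidas, Brauner, Guay-Paquet, Morales, Park and Saliola \cite{B+} began a theory of factorizations in $\cH_n$. They computed the coefficient of the long cycle in symmetric functions of the Jucys--Murphy elements. Theorem~\ref{def} adds to this setting a notion of transitivity, and a formula for every conjugacy class. Our proof uses the relative norms studied by Jones \cite{J}. Related constructions appear in M\'eliot's deformation of partial permutations \cite{Me} and in Morton's skein-theoretic treatment of the power sums of the $L_k$ \cite{Mo}.

Theorem~\ref{GJ} is a limiting case of Theorem~\ref{def}. Fix a real $x\ne0$, put $v=e^{x/(2r)}$ and let $r\to\infty$, so that $q^r=e^x$ and $rz\to x$. The structure constants of $\cH_n$ are polynomials in $z$. Hence $L_k^r=(1+zJ_k)^r$ tends to $e^{xX_k}$, and $\mT_qL_n^r$ tends to $\mT e^{xX_n}$. At the same time $\Gamma_\al\to\sK_\al$ and
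$$a_r(\al)\longrightarrow\frac{(1-e^{-x})^{n-1}}{n!\,(e^x-1)}\prod_{j=1}^m(e^{\al_jx}-1)=F_\al(x).$$

\subsubsection{Other graphs}
For arbitrary weights, Burman and Zvonkine \cite{BZ} expressed the total over all $n$-cycles in terms of the graph Laplacian. The Laplacian is also the main tool for Theorem~\ref{rig}. We compare its least nontrivial eigenvalue with the minimum cut, in the spirit of Fiedler \cite{Fi}. The $4$-cycle is also exceptional in the work of Belotserkovskiy and Chen \cite{BC} on the second eigenspace of the interchange process.

Li and Liu \cite{LL} proved that the number of minimal transitive factorizations of the identity into the edges of a quasi-threshold graph is divisible by $(2n-2)!/n!$. They conjectured that the same holds for all cographs. This is the case $\al=(1^n)$ of the following result.

\begin{cor}
Let $G$ be a cograph on $[n]$, $n\ge2$. The average, over $\si\in\cC_\al$, of the number of minimal transitive factorizations of $\si$ into edges of $G$ is an integer multiple of $(n+m-2)!\,\al_1\cdots\al_m/n!$.
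\end{cor}

\begin{proof}
The series $F_\al(x)$ begins with $\al_1\cdots\al_m\,x^{n+m-2}/n!$. By Theorem~\ref{div}, the multiplier is $R_{G,\al}(1)$.
\end{proof}

\subsection{Outline}
In Section~\ref{s2} we prove a resolvent identity in $\cH_n$ by a telescoping argument. In Section~\ref{s3} we deduce Theorem~\ref{def} from it. Section~\ref{s4} proves Theorem~\ref{rig} by a spectral analysis of transitive powers, and Section~\ref{s5} proves Theorem~\ref{div}. Section~\ref{s6} records what remains open.

\section{The Resolvent Identity}\label{s2}

We use the following standard facts \cite{Mat}. The $L_k$ commute with one another, $L_k$ commutes with $\cH_{k-1}$, and symmetric polynomials in $L_1,\ldots,L_k$ are central in $\cH_k$. Let $t$ be another indeterminate. Working over $\QQ(v,t)$, put
$$f_k:=(1-tL_k^{-1})^{-1},\qquad Y_k:=f_1\cdots f_k\prod_{i=2}^k(1-L_i).$$
Since $L_1=1$, the last product is the elementary symmetric polynomial of degree $k-1$ in $1-L_1,\ldots,1-L_k$. Thus $Y_k$ is central in $\cH_k$.

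\begin{thm}[Resolvent Identity]\label{res}
For $n\ge1$ we have $\mT_q(1-tL_n^{-1})^{-1}=Y_n$.
\end{thm}

Let $*$ be the anti-automorphism of $\cH_n$ with $g_\si^*=g_{\si^{-1}}$. For $1\le k\le n$, define
$$I_k^n(y):=\sum_d g_d\,y\,g_d^*,$$
summed over all $d\in\fS_n$ that increase on $[1,k]$ and on $[k+1,n]$ and have $d(k)=n$. We first prove an inverted form of Theorem~\ref{res}.

\begin{lem}\label{tele}
For $n\ge1$ we have $f_n=\sum_{k=1}^nI_k^n(Y_k)$.
\end{lem}

\begin{proof}
For standard parabolic subgroups $P\subseteq P'$ of $\fS_n$, the relative norm is $N_P^{P'}(y):=\sum_dg_dyg_d^*$, where $d$ runs over the shortest representatives of the cosets $dP$ in $P'$. Lengths add in coset decompositions, so $N_{P'}^{P''}N_P^{P'}=N_P^{P''}$. Put
$$P_k:=\fS_{[1,k-1]}\times\fS_{[k,n-1]},\qquad N_k:=N_{P_k}^{\fS_{n-1}},\qquad b_k:=g_kg_{k+1}\cdots g_{n-1},$$
with $b_n=1$. The elements $g_d$ in the definition of $I_k^n$ are exactly the products $g_{d'}b_k^*$, where $d'$ is a shortest coset representative of $P_k$ in $\fS_{n-1}$. Hence $I_k^n(y)=N_k(b_k^*yb_k)$.

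The quadratic relation gives $b_kb_k^*=1+zJ_k'$, where $J_k':=\sum_{i=k+1}^ng_{(k\,i)}$. Also $L_n=b_k^*L_kb_k$. Therefore
$$(1-tL_n^{-1})\,b_k^*=b_k^{-1}\big(zJ_k'+1-tL_k^{-1}\big).$$
Now $(1-tL_k^{-1})Y_k$ equals $1$ for $k=1$, and $-zY_{k-1}J_k$ for $k\ge2$. Moreover $L_n$ commutes with $\cH_{n-1}$, the map $N_1$ is the identity, and $J_n'=0$. It follows that
\begin{multline}\label{tel}
(1-tL_n^{-1})\sum_{k=1}^nI_k^n(Y_k)\\
=1+z\sum_{k=1}^{n-1}\Big(N_k\big(b_k^{-1}J_k'Y_kb_k\big)-N_{k+1}\big(b_{k+1}^{-1}Y_kJ_{k+1}b_{k+1}\big)\Big).
\end{multline}

We show that each summand on the right vanishes. Fix $k<n$, and put
$$P:=\fS_{[1,k-1]}\times\fS_{[k+1,n-1]},\qquad y:=b_k^{-1}g_kY_kb_k=b_{k+1}^{-1}Y_kg_kb_{k+1}.$$
For $i>k$ we have $g_{(k\,i)}=(g_{i-1}\cdots g_{k+1})g_k(g_{k+1}\cdots g_{i-1})$. Each $g_j$ with $j>k$ commutes with $Y_k$ and satisfies $g_jb_k=b_kg_{j-1}$. Thus
$$b_k^{-1}J_k'Y_kb_k=\sum_{i=k+1}^n(g_{i-2}\cdots g_k)\,y\,(g_k\cdots g_{i-2})=N_P^{P_k}(y).$$
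For $i\le k$ we have $g_{(i\;k+1)}=(g_i\cdots g_{k-1})g_k(g_{k-1}\cdots g_i)$. Each $g_j$ with $j<k$ commutes with $b_{k+1}$ and, by centrality, with $Y_k$. Thus
$$b_{k+1}^{-1}Y_kJ_{k+1}b_{k+1}=\sum_{i=1}^k(g_i\cdots g_{k-1})\,y\,(g_{k-1}\cdots g_i)=N_P^{P_{k+1}}(y).$$
So both terms of the $k$th summand in \eqref{tel} equal $N_P^{\fS_{n-1}}(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res}]
In \eqref{defTq}, put $l=n-|\ga|$ and replace $f_l$ by $\sum_{k\le l}I_k^l(Y_k)$. Since $u_\ga$ increases on $[l]$, we have $g_{u_\ga}g_d=g_{u_\ga d}$ for $d\in\fS_l$. For fixed $k$ and $l$, the products $\si=u_\ga d$ that occur run once through the permutations that have $\si(k)=n$, increase on $[1,k]$ and on $[k+1,l]$, and decrease on $[l+1,n]$. Each contributes $(-1)^{n-l}g_\si Y_kg_\si^*$.

Now fix $k<n$ and a permutation $\si$ that occurs. The word $\si(k+1)\cdots\si(n)$ splits into an increasing word followed by a decreasing word in exactly two ways, namely just before and just after its largest letter. The two values of $l$ differ by $1$, so their contributions cancel. Only the term with $k=l=n$ remains, and it is $Y_n$.
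\end{proof}

\section{A proof of Theorem~\ref{def}}\label{s3}

\subsection{Characters of the Hecke algebra}
Over $\QQ(v)$ the algebra $\cH_n$ is split semisimple, with irreducible characters $\chi_q^\lambda$ indexed by $\lambda\vdash n$. Let $s_\lambda$ and $p_k$ denote Schur functions and power sums, and put $\Fr(y):=\sum_\lambda\chi_q^\lambda(y)s_\lambda$. We need three known results, for which see \cite{Mat}, \cite[Chapters 8--10]{GP} and \cite{R}, respectively.

\begin{enumerate}
\item[(H1)] A symmetric Laurent polynomial in $L_1,\ldots,L_n$ acts in the representation $\lambda$ as its value at the numbers $q^c$, where $c$ runs over the contents of the boxes of $\lambda$.

\item[(H2)] Let $\tr(y)$ be the coefficient of $1$ in $y$. Then $\tr(yg_\si)$ is the coefficient of $g_{\si^{-1}}$ in $y$, and
$$\tr=\sum_{\lambda\vdash n}\frac{q^{\sum_i(i-1)\lambda_i}}{\prod_h[h]_q}\,\chi_q^\lambda,$$
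where $\lambda_1\ge\lambda_2\ge\cdots$ and $h$ runs over the hook lengths of $\lambda$.

\item[(H3)] Put $Q_k:=\sum_{b=0}^{k-1}(-1)^bq^{k-1-b}s_{(k-b,1^b)}$. Equivalently,
\begin{equation}\label{Qgen}
1+(q-1)\sum_{k\ge1}Q_kt^k=\exp\Big(\sum_{k\ge1}(q^k-1)p_k\frac{t^k}{k}\Big).
\end{equation}
If $\si_\al$ has minimal length in $\cC_\al$, then $\Fr(v^{n-m}g_{\si_\al})=Q_{\al_1}\cdots Q_{\al_m}$. For any $\si$, of length $\ell(\si)$, the function $\Fr(v^{\ell(\si)}g_\si)$ is a $\ZZ[q^{\pm1}]$-linear combination of these products.
\end{enumerate}

\subsection{An expression for the coefficients}

\begin{proof}[Proof of Theorem~\ref{def}]
The function $(1-tL^{-1})^{-1}$ expands as $\sum_{r\le0}t^{-r}L^r$ at $t=0$, and as $-\sum_{r\ge1}t^{-r}L^r$ at $t=\infty$. Expanding Theorem~\ref{res} in these two ways gives \eqref{symform} and the centrality.

By \eqref{symform} and (H1), $\mT_qL_n^r$ acts as $0$ unless $\lambda$ is a hook, since any other diagram has two boxes of content $0$. Let $\lambda=(n-b,1^b)$, with contents $-b,\ldots,n-1-b$. Recall that
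$$h_s(1,q,\ldots,q^{n-1})=\prod_{i=1}^{n-1}\frac{q^{s+i}-1}{q^i-1},\qquad s>-n.$$
Using this, with $q$ replaced by $q^{-1}$ when $r\le0$, we find that both cases of \eqref{symform} give the eigenvalue
$$q^{-br}\prod_{i=1}^{n-1}\frac{q^r-q^i}{q^i-1}\;\prod_{c\ne0}(q^c-1).$$
The last product, over the nonzero contents, equals
$$(-1)^b(q-1)^{n-1}q^{-b(b+1)/2}\,[b]_q!\,[n-1-b]_q!.$$
The coefficient of $\chi_q^\lambda$ in (H2) is $q^{b(b+1)/2}/\big([n]_q\,[b]_q!\,[n-1-b]_q!\big)$. Since $\si_\al^{-1}$ also has minimal length in $\cC_\al$, we obtain
\begin{equation}\label{hooksum}
a_r(\al)=\tr\big((\mT_qL_n^r)\,g_{\si_\al}\big)
=\frac{\prod_{i=1}^{n-1}(q^r-q^i)}{[n]_q!}\sum_{b=0}^{n-1}(-q^{-r})^b\chi_q^{(n-b,1^b)}(g_{\si_\al}).
\end{equation}

The specialization $p_k\mapsto1-y^k$ sends $s_{(n-b,1^b)}$ to $(1-y)(-y)^b$, and sends the other Schur functions of degree $n$ to $0$ \cite{Mac}. It therefore sends $Q_k$ to $(1-y)y^{k-1}[k]_{q/y}$. Applying it to (H3) gives
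$$\sum_{b=0}^{n-1}(-y)^b\chi_q^{(n-b,1^b)}(g_{\si_\al})=v^{m-n}\,y^{n-1}(y^{-1}-1)^{m-1}\prod_{j=1}^m[\al_j]_{q/y}.$$
Putting $y=q^{-r}$ and substituting in \eqref{hooksum} gives \eqref{coeff}.
\end{proof}

\section{A proof of Theorem~\ref{rig}}\label{s4}

Clearly (a) implies (b) and (d). We prove that (c) implies (a), and then that each of (b) and (d) implies (c).

\subsection{The three examples}

\begin{proof}[Proof that (c) implies (a)]
For the star this is Theorem~\ref{GJ}. For the complete graph it follows from invariance under conjugation.

Let $G$ be a $4$-cycle, with pairs of opposite edges $\tau,\tau'$ and $\rho,\rho'$. There is a surjection $\phi:\fS_4\to\fS_3$ that sends $\tau,\tau'$ to $(1\,3)$ and $\rho,\rho'$ to $(2\,3)$. Its kernel is the Klein four-group, whose sum $\Sigma$ is central. A word in the edges is transitive exactly when it uses at least three of them, and then its image under $\phi$ uses both letters.

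Fix a word of length $r$ in $(1\,3)$ and $(2\,3)$ that uses both letters. It has two different adjacent letters, and
$$(\tau+\tau')(\rho+\rho')=\tau(1+\tau\tau')(1+\rho\rho')\rho=\tau\,\Sigma\,\rho,$$
with a similar identity in the other order. So the products of its $2^r$ lifts are evenly distributed over a fibre of $\phi$. Exactly four lifts are intransitive, namely those using one edge from each pair. There is one of these in each point stabilizer, and $\phi$ restricts to an isomorphism $\phi_i$ from the stabilizer of $i$ onto $\fS_3$. Summing over all such words gives
$$\mT A_G^r=2^{r-2}\phi^*(\mT X_3^r)-\sum_{i=1}^4\phi_i^{-1}(\mT X_3^r),$$
where $\phi^*$ replaces a permutation by the sum of its fibre. Since $\mT X_3^r$ is central in $\RR\fS_3$, both terms are invariant under conjugation by $\fS_4$.
\end{proof}

\subsection{A spectral decomposition}
Let $\pi$ be a set partition of $[n]$ with $|\pi|$ blocks, and call it \emph{proper} if $|\pi|\ge2$. Let $\fS_\pi$ be the subgroup preserving each block, and let $A_\pi$ be the part of $A$ lying in $\RR\fS_\pi$. Then $A_\pi^r$ is the weighted sum over those words whose orbit partition refines $\pi$. M\"obius inversion on the partition lattice gives
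\begin{equation}\label{mob}
\mT A^r=\sum_\pi\mu(\pi)A_\pi^r,\qquad\mu(\pi):=(-1)^{|\pi|-1}(|\pi|-1)!.
\end{equation}

Give $\RR\fS_n$ the inner product for which the permutations are orthonormal. Left multiplication by $A_\pi$ is self-adjoint. Its projection onto the $\theta$-eigenspace is multiplication by an element $E_\pi(\theta)\in\RR\fS_\pi$, which is a polynomial in $A_\pi$. We omit the subscript when $|\pi|=1$, and put
$$Z(\theta):=\sum_\pi\mu(\pi)E_\pi(\theta).$$

\begin{lem}\label{Zc}
If (b) holds, then $Z(\theta)$ is central for every $\theta\ne0$, and (a) holds.
\end{lem}

\begin{proof}
For $r\ge1$, equation \eqref{mob} gives the finite sum
$$\mT A^r=\sum_{\theta>0}\theta^r\big(Z(\theta)+(-1)^rZ(-\theta)\big).$$
Apply a linear functional that vanishes on the centre, and fix the parity of $r$. A sum $\sum_{\theta>0}c_\theta\theta^r$ that vanishes for arbitrarily large $r$ has all $c_\theta=0$, since otherwise its largest term would dominate. Hence both $Z(\theta)+Z(-\theta)$ and $Z(\theta)-Z(-\theta)$ are central. Both claims follow, since $\mT A^0=0$.
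\end{proof}

Let $\Theta$ be the largest eigenvalue of $A$ on $\RR\fS_n$. Let $\Theta'$ be its largest eigenvalue on the ideal of elements with coefficient sum $0$. The next lemma is what allows weights of either sign.

\begin{lem}\label{strict}
Let $\pi$ be proper, and let $y\in\RR\fS_\pi$ be an eigenvector of $A_\pi$ with eigenvalue $\theta$. Then $\theta<\Theta$. If $y$ has coefficient sum $0$, then $\theta<\Theta'$.
\end{lem}

\begin{proof}
We have $Ay=\theta y+y'$, where $y'=\sum_{\tau\notin\fS_\pi}w_\tau\tau y$. Distinct transpositions $\tau,\tau'\notin\fS_\pi$ lie in distinct cosets of $\fS_\pi$, because the two points moved by $\tau$ lie in one cycle of $\tau\tau'$. The support of $A$ is connected, so $y'\ne0$. Also $y'$ is orthogonal to $y$. Thus $y$ has Rayleigh quotient $\theta$ for $A$ but is not an eigenvector of $A$, which gives both claims.
\end{proof}

Let $W$ be the sum of all the weights, and let $\de(\pi)$ be the sum of the weights of the pairs separated by $\pi$. For a nonempty proper subset $S$ of $[n]$, write $\de(S):=\de(\{S,[n]\setminus S\})$, and let $\ka$ be the least of these numbers. A partition into two blocks that attains $\ka$ is a \emph{minimum cut}. For proper $\pi$,
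\begin{equation}\label{blocks}
\de(\pi)=\tfrac12\sum_{S\in\pi}\de(S)\ge\tfrac12|\pi|\ka,\qquad\text{and in particular}\qquad W\ge\tfrac12n\ka.
\end{equation}

Let $V\subset\RR^n$ be the space of vectors with coordinate sum $0$. It is an absolutely irreducible representation, so central elements act on it as scalars. On $V$, the element $A_\pi$ acts as $W-\de(\pi)-\De_\pi$, where the \emph{Laplacian} $\De_\pi$ is the symmetric operator with
$$\langle\De_\pi y,y\rangle=\sum_{(i\,j)\in\fS_\pi}w_{ij}\big(y(i)-y(j)\big)^2.$$
In particular $A$ acts as $W-\De$, and $\De$ has trace $2W$. Let $\nu$ be the least eigenvalue of $\De$ on $V$.

Write $\one_S$ for the indicator vector of $S$. Put $y_S:=\one_S-\frac{|S|}{n}\one_{[n]}$, and let $P_S$ be the orthogonal projection of $V$ onto $\RR y_S$. We abbreviate $\{i\}$ to $i$. Then
\begin{equation}\label{ray}
\nu\le\frac{\langle\De y_S,y_S\rangle}{\langle y_S,y_S\rangle}=\frac{n\,\de(S)}{|S|\,(n-|S|)}.
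\end{equation}

\begin{lem}\label{PiD}
For nonempty $D\subseteq[n]$, let $\Pi_D:=\sum_{i\in D}P_i$. If $D=[n]$, then $\Pi_D$ is the scalar $n/(n-1)$. Otherwise its eigenvalues are
$$\frac n{n-1},\qquad\frac{n-|D|}{n-1},\qquad0,$$
with multiplicities $|D|-1$, $1$ and $n-1-|D|$. The first eigenspace consists of the vectors in $V$ supported on $D$.
\end{lem}

\begin{proof}
For $y\in V$ we have $\Pi_Dy=\frac n{n-1}\sum_{i\in D}y(i)\,y_i$. Evaluate this on the vectors supported on $D$, on $y_D$, and on the vectors supported outside $D$.
\end{proof}

The case $n=4$ needs one direct calculation.

\begin{lem}\label{four}
Let $n=4$, and suppose that $w_{12}=a$, $w_{34}=a'$, $w_{13}=w_{24}=b$ and $w_{14}=w_{23}=c$. If $\mT A^3$ is central, then
\begin{gather}
2aa'(b+c)=(a+a')(b^2+c^2),\label{f1}\\
(b-c)\big(2aa'-(a+a')(b+c)-4bc\big)=0.\label{f2}
\end{gather}
\end{lem}

\begin{proof}
Draw a cyclic permutation of $[4]$ as a square. It has $16$ factorizations into three transpositions. There is one on each of the four stars, one on each of the four paths made of three sides, and two on each of the four paths made of a diagonal and two opposite sides. The stars contribute the same amount to every cyclic permutation. When the diagonals have weights $(a,a')$, $(b,b)$ and $(c,c)$, the paths contribute, respectively,
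\begin{align*}
C_1&=2bc(b+c)+2(a+a')(b^2+c^2),\\
C_2&=2aa'c+(a+a')c^2+4b(aa'+c^2),\\
C_3&=2aa'b+(a+a')b^2+4c(aa'+b^2).
\end{align*}
The equations $C_2+C_3=2C_1$ and $C_2=C_3$ are \eqref{f1} and \eqref{f2}.
\end{proof}

\subsection{Real weights}

\begin{proof}[Proof that (b) implies (c)]
Replacing $A$ by $-A$ if necessary, assume that $W\ge0$. Note that if $\De$ is scalar on $V$, then its off-diagonal entries $-w_{ij}$ are all equal, and we have the complete graph.

\smallskip\noindent\textbf{Step 1: all cuts are positive.}
By Lemma~\ref{strict}, $\Theta$ exceeds every eigenvalue of every proper $A_\pi$. In particular $\Theta>0$ and $Z(\Theta)=E(\Theta)$. This element is central by Lemma~\ref{Zc}, so $A$ acts as the scalar $\Theta$ in some irreducible representation. If $\chi$ is its character and $\tau$ is a transposition, then $\Theta=W\chi(\tau)/\chi(1)\le W$.

The sum of the elements of $\fS_\pi$ is an eigenvector of $A_\pi$ with eigenvalue $W-\de(\pi)$. Hence $W-\de(\pi)<\Theta\le W$ for every proper $\pi$. Thus $\ka>0$, and $W-\ka>0$ by \eqref{blocks}.

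\smallskip\noindent\textbf{Step 2: the next eigenvalue.}
Let $\pi$ be proper and $\theta\ge\Theta'$. By Lemma~\ref{strict}, $E_\pi(\theta)$ is the average of the elements of $\fS_\pi$ if $\theta=W-\de(\pi)$, and is $0$ otherwise.

Suppose that $\Theta'>W-\ka$. Then $E(\Theta')=Z(\Theta')$ is central, so $\Theta'=W\chi(\tau)/\chi(1)$ for some nontrivial irreducible character $\chi$. The ratio $\chi(\tau)/\chi(1)$ is the content sum of the diagram divided by $\binom n2$, and it increases when a box moves to a higher row. It is therefore at most $(n-3)/(n-1)$. Since $W-\nu\le\Theta'$, we get $\nu\ge2W/(n-1)$, which is the mean eigenvalue of $\De$ on $V$. So $\De$ is scalar on $V$, and we are done.

We may therefore assume that $\Theta'\le W-\ka$, which gives $\nu\ge\ka$. Let $P$ be the orthogonal projection of $V$ onto $\ker(\De-\ka)$, which may be zero. By \eqref{blocks}, the partitions with $\de(\pi)=\ka$ are exactly the minimum cuts. The action of $Z(W-\ka)$ on $V$ now shows that
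\begin{equation}\label{key}
P-\sum_{\text{minimum cuts }\{S,\,[n]\setminus S\}}P_S\quad\text{is a scalar.}
\end{equation}

\smallskip\noindent\textbf{Step 3: case analysis of the minimum cuts.}

\smallskip\noindent\textbf{Case 1:} \emph{some minimum cut has both blocks of size at least $2$.}
Since $\nu\ge\ka>0$, inequality \eqref{ray} forces $n=4$ and $\De y_S=\ka y_S$, where we may take $S=\{1,2\}$. This equation says that the weights have the form in Lemma~\ref{four}, with $b+c=\ka/2$. From $\de(1),\de(3)\ge\ka$ we get $a,a'\ge b+c>0$. Thus
$$2aa'\ge(a+a')(b+c),$$
with equality only if $a=a'=b+c$. If $bc<0$, then \eqref{f2} fails. So $b^2+c^2\le(b+c)^2$, and \eqref{f1} forces $a=a'=b+c$ and $bc=0$. This is a $4$-cycle with equal weights.

\smallskip
In the remaining cases the sum in \eqref{key} is $\Pi_D$, where $D:=\{i:\de(i)=\ka\}$ is nonempty.

\smallskip\noindent\textbf{Case 2:} $D\ne[n]$.
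The only possible eigenvalues of $P$ are $0$ and $1$. So by \eqref{key} and Lemma~\ref{PiD}, $|D|$ is $1$ or $n-1$, and $P$ projects onto the eigenspace of $\Pi_D$ with the larger eigenvalue.

If $D=\{i\}$, then $\De y_i=\ka y_i$. But the Rayleigh quotient in \eqref{ray} is $n\ka/(n-1)$, a contradiction. So $|D|=n-1$. For distinct $i,j\in D$, the vector $\one_i-\one_j$ then lies in $\ker(\De-\ka)$. Its Rayleigh quotient is $\ka+w_{ij}$, so $w_{ij}=0$. Hence the support is a star, and all of its weights equal $\ka$.

\smallskip\noindent\textbf{Case 3:} $D=[n]$.
Let $P_V$ be the orthogonal projection of $\RR^n$ onto $V$. The $n\times n$ matrix $\De-\ka P_V$ is positive semidefinite. Its diagonal entries are $\ka/n$ and its other entries are $\ka/n-w_{ij}$. Therefore
\begin{equation}\label{wb}
0\le w_{ij}\le2\ka/n.
\end{equation}

If $n=3$, the equality of the $\de(i)$ makes all the weights equal. If $n=4$, it makes opposite weights equal, so Lemma~\ref{four} applies with $a=a'\ge b,c\ge0$ after relabelling. Then \eqref{f1} becomes $b(a-b)+c(a-c)=0$. So $b,c\in\{0,a\}$, and by connectedness we have the complete graph or a $4$-cycle.

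Let $n\ge5$. By \eqref{key}, $P$ is a scalar. Since $\De$ has trace $n\ka$ on a space of dimension $n-1$, it follows that $P=0$ and
$$\ka<\nu\le\frac{n\ka}{n-1}<\tfrac32\ka<W.$$
We claim that $\nu$ is not an eigenvalue of $\de(\pi)+\De_\pi$ on $V$ for any proper $\pi$. By \eqref{wb}, $\De_\pi$ is positive semidefinite, so the claim holds whenever $\de(\pi)>\nu$. This is the case if $|\pi|\ge3$, by \eqref{blocks}, and if $\pi$ has two blocks of size at least $2$, by \eqref{ray}.

It remains to consider $\pi=\{\{i\},[n]\setminus\{i\}\}$. Here $\de(\pi)+\De_\pi$ has eigenvalue $\ka<\nu$ on $y_i$. A unit vector $y\in V$ orthogonal to $y_i$ has $y(i)=0$, so
$$\langle(\ka+\De_\pi)y,y\rangle=\ka+\langle\De y,y\rangle-\sum_{j\ne i}w_{ij}\,y(j)^2\ge\ka+\nu-\frac{2\ka}n>\nu.$$
This proves the claim. Consequently $Z(W-\nu)$ acts on $V$ as the nonzero projection onto $\ker(\De-\nu)$. It is central, so $\De$ is scalar on $V$, and we have the complete graph.
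\end{proof}

\subsection{A single exponent}
We use two standard facts about a connected simple graph with $k$ vertices: its nonzero Laplacian eigenvalues are at most $k$, and they are at least $2(1-\cos(\pi/k))\ge4/k^2$ \cite{Fi}.

\begin{proof}[Proof that (d) implies (c)]
Let $A=A_G$. We may assume that $n\ge4$, and that $G$ is neither complete nor a $4$-cycle. We must show that $G$ is a star.

Put $M:=W-\ka$ and $\vep:=e^{-7n}$. The number $\ka$ is a positive integer, $W\ge3$, and $W\ge2\ka$ by \eqref{blocks}. So $2\le M<n^2/2$, and $r/M\ge2n^3$. A connected graph with $k$ vertices has at least $k-1$ edges. Hence the eigenvalues of $A_\pi$ on $V$ lie in $[-1,W-\de(\pi)]$, for every $\pi$.

All operators below act on $V$. If $\de(\pi)>\ka$, then
$$\|(A_\pi/M)^r\|\le(1-1/M)^r\le e^{-2n^3}.$$
If $\pi=\{S,[n]\setminus S\}$ is a minimum cut, then both blocks induce connected graphs, by \eqref{blocks}. Hence
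$$\|(A_\pi/M)^r-P_S\|\le\Big(1-\frac4{n^2M}\Big)^r\le e^{-8n}.$$
There are fewer than $2^{n-1}$ minimum cuts, and $\sum_\pi|\mu(\pi)|\le n^n$. Let $\Pi$ be the sum of the $P_S$ over the minimum cuts. Since $\mT A^r$ is central, \eqref{mob} gives a scalar $s$ such that
\begin{equation}\label{approx}
\|U-s-\Pi\|\le\vep,\qquad\text{where}\quad U:=\big((W-\De)/M\big)^r.
\end{equation}

On an eigenvector of $\De$ with eigenvalue at least $\ka+1$, the eigenvalue of $U$ has modulus at most $\vep$. Such eigenvectors exist, because $\one_i-\one_j$ has Rayleigh quotient at least $\ka+1$ when $ij$ is an edge. As $\Pi$ is positive semidefinite, \eqref{approx} gives $s\le2\vep$. So every eigenvalue of $U$ is less than $2^n$. If $\nu\le\ka-n^{-2}$, then $U$ would have an eigenvalue of at least $(1+1/(n^2M))^r\ge2^{r/(n^2M)}\ge2^{2n}$. Therefore
\begin{equation}\label{nub}
\nu>\ka-n^{-2}.
\end{equation}

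Every minimum cut now has a block of size $1$. For $n\ge5$ this follows from \eqref{ray} and \eqref{nub}. For $n=4$, a minimum cut with two blocks of size $2$ gives $W=\ka+2$, so $G$ is a path or a $4$-cycle. The path has $\ka=1$ and $\nu=2-\sqrt2$, contrary to \eqref{nub}. Thus $\ka$ is the minimum degree, and $\Pi=\Pi_D$, where $D$ is the set of vertices of degree $\ka$.

Fix $i\in D$. Let $N$ be its set of neighbours, and put $B:=[n]\setminus(N\cup\{i\})$ and $b:=|B|$. Since $G$ is not complete, $1\le b\le n-2$. Suppose that $h$ of the possible edges between $B$ and $N$ are absent. Then the Rayleigh quotient of $\De$ at $y:=\one_i-\one_B/b$ is $\ka-h/(b(b+1))$, so $h=0$ by \eqref{nub}. Hence $N$ is completely joined to its complement, which gives
$$\De y=\ka y,\qquad\De y_N=ny_N.$$
So $U$ has eigenvalue $1$ on $y$, and an eigenvalue of modulus at most $\vep$ on $y_N$.

By \eqref{approx}, $\Pi_D$ has two eigenvalues whose difference is within $3\vep$ of $1$. Lemma~\ref{PiD} then forces $|D|=1$ or $|D|=n-1$. Writing $\rho$ for the Rayleigh quotient of $\Pi_D$, we also get from \eqref{approx} that
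\begin{equation}\label{gap}
\rho(y)-\rho(y_N)\ge1-3\vep.
\end{equation}
If $D=\{i\}$, then $\rho(y)=\frac n{n-1}\cdot\frac b{b+1}\le1-(n-1)^{-2}$, contrary to \eqref{gap}. So $D=[n]\setminus\{j\}$ for some $j$, and $\Pi_D=\frac n{n-1}-P_j$.

The left side of \eqref{gap} is now at most the Rayleigh quotient of $P_j$ at $y_N$. This equals $(n-k)/(k(n-1))$, where $k$ is the size of whichever of $N$ and $[n]\setminus N$ contains $j$. It is less than $1/2$ unless $k=1$. Since $[n]\setminus N$ has at least two elements, $N=\{j\}$. Thus $j$ is adjacent to all other vertices, each of which has degree $\ka=1$, and $G$ is a star.
\end{proof}

\section{A proof of Theorem~\ref{div}}\label{s5}

Put $q=e^x$. For a graph $G$ on $n$ vertices, define
$$\Phi_G(x):=\sum_{\si\in\fS_n}\big([\si]e^{xA_G}\big)\,p_\si=\sum_{\lambda\vdash n}\chi^\lambda(e^{xA_G})\,s_\lambda,$$
where $p_\si$ is the product of power sums indexed by the cycle type of $\si$, and the $\chi^\lambda$ are the irreducible characters of $\fS_n$. This does not depend on the labelling of the vertices. Let $\cM$ be the $\ZZ[q^{\pm1}]$-algebra generated by the functions $Q_1,Q_2,\ldots$ of (H3). The next lemma uses multiplication by the full twist $L_1\cdots L_n$, a familiar device in skein theory.

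\begin{lem}\label{ring}
If $G$ is a cograph, then $\Phi_G(x)$ and $\Phi_G(-x)$ lie in $\cM$.
\end{lem}

\begin{proof}
Let $\ct(\lambda)$ be the sum of the contents of $\lambda$, and define the linear operator $\nabla$ by $\nabla s_\lambda:=q^{\ct(\lambda)}s_\lambda$. Let $\cH_n^0$ be the $\ZZ[q^{\pm1}]$-span of the elements $v^{\ell(\si)}g_\si$. This is a subalgebra containing each $vg_i^{\pm1}$, and hence each $L_k^{\pm1}$. By (H3), $\Fr(\cH_n^0)$ is the degree $n$ part of $\cM$. By (H1),
$$\Fr\big((L_1\cdots L_n)^{\pm1}y\big)=\nabla^{\pm1}\Fr(y).$$
So $\nabla$ and $\nabla^{-1}$ preserve $\cM$.

We now use induction on $n$. For $n=1$ we have $\Phi_G=p_1=Q_1$. Cographs are closed under taking complements and induced subgraphs, and for $n\ge2$ either $G$ or its complement $\overline G$ is disconnected \cite{S}. If $G$ is disconnected, then $\Phi_G$ is the product of the series of its components, and the claim follows by induction. Otherwise this argument applies to $\overline G$. The sum $A_G+A_{\overline G}$ of all transpositions is central, and acts as $\ct(\lambda)$ in the representation $\lambda$. Hence $\Phi_G(\pm x)=\nabla^{\pm1}\Phi_{\overline G}(\mp x)$, which lies in $\cM$.
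\end{proof}

\begin{proof}[Proof of Theorem~\ref{div}]
Write $G[S]$ for the subgraph induced on $S$. By \eqref{mob} and Lemma~\ref{ring},
$$\Psi:=\sum_{\si\in\fS_n}\big([\si]\mT e^{xA_G}\big)\,p_\si=\sum_\pi\mu(\pi)\prod_{S\in\pi}\Phi_{G[S]}(x)$$
lies in $\cM$. For the Hall inner product we have $\langle p_\al,p_\al\rangle=n!/|\cC_\al|$, so
$$C(q):=\langle\Psi,p_\al\rangle=n!\,F_{G,\al}(x).$$
Elements of $\cM$ have Schur coefficients in $\ZZ[q^{\pm1}]$, and $\langle s_\lambda,p_\al\rangle$ is an integer. Thus $C(q)\in\ZZ[q^{\pm1}]$.

By \eqref{Qgen}, $(q-1)^n\Psi$ is a polynomial over $\QQ[q^{\pm1}]$ in the quantities $(q^k-1)p_k$. So $\prod_j(q^{\al_j}-1)$ divides $(q-1)^nC(q)$. As $[k]_q$ is coprime to $q-1$, it follows that $\prod_j[\al_j]_q$ divides $C(q)$. Also $(q-1)^{n+m-2}$ divides $C(q)$, because a transitive factorization of an element of $\cC_\al$ has at least $n+m-2$ factors. Hence $C(q)$ is divisible in $\QQ[q^{\pm1}]$ by
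$$(q-1)^{n+m-2}\prod_{j=1}^m[\al_j]_q=q^{n-1}\,n!\,F_\al(x).$$
The left side is a monic polynomial with integer coefficients, so the quotient lies in $\ZZ[q^{\pm1}]$. Multiplying it by $q^{n-1}$ gives $R_{G,\al}$.
\end{proof}

\section{Further questions}\label{s6}

We have not been able to settle the following.

\begin{enumerate}
\item
Can the bound $n^5$ in Theorem~\ref{rig}(d) be lowered to $n-1$, the first exponent for which $\mT A_G^r\ne0$? This would be false for general weights. Indeed, $\fS_{n-1}$ acts transitively on the $n$-cycles by conjugation, so $\mT A^{n-1}$ is central whenever $A$ commutes with $\fS_{n-1}$.

\item
Are (a) and (c) in Theorem~\ref{rig} equivalent for complex weights? Our argument depends on self-adjointness, through Lemma~\ref{strict}.

\item
For $r\ge1$, equation \eqref{symform} shows that the coefficient of each $g_\si$ in the alternating sum $\mT_qL_n^r$ is a polynomial in $z$ with nonnegative coefficients. Do these coefficients count objects with an intrinsic transitivity property, perhaps galleries of flags over a finite field?
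\end{enumerate}

\begin{thebibliography}{GJ2}

\bibitem[B+]{B+} J. Bastidas, S. Brauner, M. Guay-Paquet, A. H. Morales, G. Park and F. Saliola,
\emph{Factorizations in Hecke algebras I: long cycle factorizations and Jucys--Murphy elements}, arXiv:2506.08883.

\bibitem[BC]{BC} D. Belotserkovskiy and J. P. Chen,
\emph{Uniqueness of the second eigenspace of the interchange process}, arXiv:2511.03402.

\bibitem[BZ]{BZ} Yu. Burman and D. Zvonkine,
\emph{Cycle factorizations and 1-faced graph embeddings}, European J. Combin. \textbf{31} (2010), 129--144.

\bibitem[CR]{CR} J. Campion Loth and A. Rattan,
\emph{Centrality of star and monotone factorisations}, arXiv:2403.08354.

\bibitem[Fe]{Fe} V. F\'eray,
\emph{Partial Jucys--Murphy elements and star factorizations}, European J. Combin. \textbf{33} (2012), 189--198.

\bibitem[Fi]{Fi} M. Fiedler,
\emph{Algebraic connectivity of graphs}, Czechoslovak Math. J. \textbf{23} (1973), 298--305.

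\bibitem[Fr]{Fr} A. Francis,
\emph{The minimal basis for the centre of an Iwahori--Hecke algebra}, J. Algebra \textbf{221} (1999), 1--28.

\bibitem[GP]{GP} M. Geck and G. Pfeiffer,
\emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[GR]{GR} M. Geck and R. Rouquier,
\emph{Centers and simple modules for Iwahori--Hecke algebras}, in Finite reductive groups, Progr. Math. \textbf{141}, Birkh\"auser, 1997, 251--272.

\bibitem[GJ1]{GJ1} I. P. Goulden and D. M. Jackson,
\emph{Transitive factorizations into transpositions and holomorphic mappings on the sphere}, Proc. Amer. Math. Soc. \textbf{125} (1997), 51--60.

\bibitem[GJ2]{GJ2} I. P. Goulden and D. M. Jackson,
\emph{Transitive powers of Young--Jucys--Murphy elements are central}, J. Algebra \textbf{321} (2009), 1826--1835.

\bibitem[IR]{IR} J. Irving and A. Rattan,
\emph{Minimal factorizations of permutations into star transpositions}, Discrete Math. \textbf{309} (2009), 1435--1442.

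\bibitem[J]{J} L. K. Jones,
\emph{Centers of generic Hecke algebras}, Trans. Amer. Math. Soc. \textbf{317} (1990), 361--392.

\bibitem[LT]{LT} A. Lascoux and J.-Y. Thibon,
\emph{Vertex operators and the class algebras of symmetric groups}, J. Math. Sci. \textbf{121} (2004), 2380--2392.

\bibitem[LL]{LL} C. Y. Li and R. I. Liu,
\emph{Minimal transitive factorizations supported on quasi-threshold graphs}, arXiv:2609.31982.

\bibitem[Mac]{Mac} I. G. Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mat]{Mat} A. Mathas,
\emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, Amer. Math. Soc., 1999.

\bibitem[Me]{Me} P.-L. M\'eliot,
\emph{Products of Geck--Rouquier conjugacy classes and the Hecke algebra of composed permutations}, FPSAC 2010, DMTCS Proc. AN, 921--932.

\bibitem[Mo]{Mo} H. R. Morton,
\emph{Skein theory and the Murphy operators}, J. Knot Theory Ramifications \textbf{11} (2002), 475--492.

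\bibitem[P]{P} I. Pak,
\emph{Reduced decompositions of permutations in terms of star transpositions, generalized Catalan numbers and $k$-ary trees}, Discrete Math. \textbf{204} (1999), 329--335.

\bibitem[R]{R} A. Ram,
\emph{A Frobenius formula for the characters of the Hecke algebras}, Invent. Math. \textbf{106} (1991), 461--488.

\bibitem[S]{S} D. Seinsche,
\emph{On a property of the class of $n$-colorable graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 191--193.

\end{thebibliography}
\end{document}
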